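# Noether's Problem for 2-groups with a Cyclic Subgroup of Index 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a field $K$ and a finite group $G$, let $K(G)$ be the field of invariants of the regular representation. We decide whether $K(G)$ is rational over $K$ for every field $K$ and every non-abelian 2-group $G$ with a cyclic subgroup of index 2. For dihedral and quasi-dihedral 2-groups it is always rational. Consequently every dihedral group has a generic polynomial over $\mathbb Q$. For the generalized quaternion group of order $2^n$ and $\operatorname{char}K\ne2$, put $\eta=\zeta_{2^{n-1}}+\zeta_{2^{n-1}}^{-1}$. Then $K(G)$ is rational if $\eta\in K$ or $-1$ is a sum of two squares in $K(\eta)$, and otherwise it is not even retract rational. For odd $p$, we show that $\zeta_p+\zeta_p^{-1}\in K$ suffices for the modular groups of all orders $p^n$.

## §1. Introduction

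A finite group $G$ permutes the variables of $K(x_g:g\in G)$ by the rule $h\cdot x_g=x_{hg}$. We write $K(G)$ for the invariant subfield. Noether's problem is to decide when $K(G)$ is rational, i.e. purely transcendental, over $K$. Lenstra [Le] solved it for abelian groups. For non-abelian $p$-groups, most of the known affirmative answers need many roots of unity in $K$.

We consider the non-abelian groups of order $p^n$ that have an element $\sigma$ of order $m=p^{n-1}$. By [Su, p. 107], such a group is generated by $\sigma$ and an element $\tau$ with $\tau^{-1}\sigma\tau=\sigma^k$, as in the following table.

| Group | Range | $k$ | $\tau^p$ |
|---|---|---|---|
| modular $M(p^n)$ | $n\ge3$ ($n\ge4$ if $p=2$) | $1+m/p$ | $1$ |
| dihedral $D(2^{n-1})$ | $n\ge3$ | $-1$ | $1$ |
| quasi-dihedral $SD(2^{n-1})$ | $n\ge4$ | $-1+m/2$ | $1$ |
| generalized quaternion $Q(2^n)$ | $n\ge3$ | $-1$ | $\sigma^{m/2}$ |

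We begin with the earlier results on these groups.

**Theorem 1.1** (Chu, Hu and Kang [CHK; Ka1]). *If $G$ is non-abelian of order 8 or 16 and $G\neq Q(16)$, then $K(G)$ is rational over every field $K$. The same holds for $Q(16)$ when $K(\zeta_8)/K$ is cyclic.*

**Theorem 1.2** (Hu and Kang [HK, Theorem 1.7]). *For $G$ in the table, $K(G)$ is rational over $K$ if $\operatorname{char}K=p$, or if $\operatorname{char}K\ne p$ and $[K(\zeta_m):K]$ divides $p$.*

Later work treats groups with a cyclic subgroup of index $p^2$ [Ka2; KMZ], still assuming roots of unity whose order grows with $|G|$. In the negative direction there are the following two results.

**Theorem 1.3** (Serre [GMS, Theorem 34.7]). *If a Sylow 2-subgroup of $G$ is $Q(16)$, then $\mathbb Q(G)$ is not stably rational over $\mathbb Q$.*

**Theorem 1.4** (Hoshi, Kang and Yamasaki [HKY], extending a theorem of Sonn). *If $\operatorname{char}K=0$, $G$ has a cyclic quotient of order $2^r$, and $K(\zeta_{2^r})/K$ is not cyclic, then $K(G)$ is not retract rational over $K$.*

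Recall that rational implies stably rational, which implies retract rational. Our main result removes the hypothesis of Theorem 1.2 for $p=2$ and gives the complete answer.

**Theorem 1.5.** *Let $\operatorname{char}K\ne2$ and $\zeta=\zeta_{2^{n-1}}$.*

1. *$K(D(2^{n-1}))$ and $K(SD(2^{n-1}))$ are rational over $K$.*
2. *$K(M(2^n))$ is rational over $K$ if and only if $K(\zeta^2)/K$ is cyclic.*
3. *$K(Q(2^n))$ is rational over $K$ if and only if $\zeta+\zeta^{-1}\in K$ or $-1$ is a sum of two squares in $K(\zeta+\zeta^{-1})$.*

*When the condition in (2) or (3) fails, the field is not retract rational.*

The necessity in (2) is a case of Theorem 1.4. Already for $n=4$, part (3) answers a question left open in [KMZ, §1]. For example, $K(Q(16))$ is rational for $K=\mathbb Q(\sqrt{-3})$ but not for $K=\mathbb Q(\sqrt3)$.

For odd $p$ we obtain a sufficient condition only. It contains that of Theorem 1.2, which is the case $h=p$ below.

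**Theorem 1.6.** *Let $p$ be odd, $\operatorname{char}K\neq p$, and $h=\operatorname{lcm}(p,[K(\zeta_{p^{n-1}}):K])$. If $\mathbb Z[e^{2\pi i/h}]$ has an element of norm $\pm p$, then $K(M(p^n))$ is rational over $K$. This holds for all $n$ when $\zeta_p+\zeta_p^{-1}\in K$, and hence for all $K$ when $p=3$.*

The negative part of Theorem 1.5(3) is proved in the following form, which also extends Theorem 1.3.

**Theorem 1.7.** *Let $G$ be a finite group with Sylow 2-subgroup $Q(2^n)$. Let $\operatorname{char}K\neq2$, $\zeta=\zeta_{2^{n-1}}$ and $E=K(\zeta+\zeta^{-1})$. If $E\ne K$ and $-1$ is not a sum of two squares in $E$, then $K(G)$ is not retract rational over $K$.*

In particular, $\mathbb Q(SL_2(\mathbb F_q))$ is not retract rational for any $q\equiv\pm1\pmod 8$.

Generic polynomials for the dihedral and quasi-dihedral groups of order 16 are given in [Led]. Theorem 1.5 gives their existence for all orders.

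**Corollary 1.8.** *Over any infinite field, every finite dihedral group and every quasi-dihedral 2-group has a generic Galois extension and a generic polynomial.*

We outline the proofs. Following the lattice method of [Le], which was applied to $D(9)$ in [Ka3], we first reduce to a torsor under a torus. Its splitting group $\Delta$ is generated by $k$ and $\operatorname{Gal}(K(\zeta_m)/K)$. When $\Delta$ is cyclic, a theorem of Lenstra applies. Otherwise we pass to the variety $N_{E/K}(x^2-sy^2)=c$, where $E/K$ is cyclic and $s$ is allowed to vary. The main point is that this variety can be parametrized by $2\times2$ matrices (Lemma 2.5). The parametrization uses the twisted norm of a matrix, familiar from Shintani descent [Sh].

For Theorem 1.7 we use a corestriction of the Rost invariant of the norm one group of a quaternion algebra. We prove that it is nonzero by computing a second Chern class. For earlier use of Chern classes in connection with degree 3 unramified cohomology, see Peyre [Pe].

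Section 2 collects the tools. Theorems 1.6, 1.5 and 1.7 are proved in Sections 3, 4 and 5 respectively. Section 5 does not depend on Sections 3 and 4.

**Standing Notations.** $\zeta_r$ is a primitive $r$-th root of unity over $K$, and $\omega_r=e^{2\pi i/r}\in\mathbb C$. For a $K$-vector space $U$, $K(U)$ is the fraction field of its symmetric algebra. $L^{(r)}$ is the rational function field in $r$ variables over a field $L$. We identify $\operatorname{Gal}(K(\zeta_m)/K)$ with a subgroup of $(\mathbb Z/m)^\times$.

## §2. Generalities

**Theorem 2.1** ([CK, Theorem 4.1]). *Let a finite group $G$ act on $L(x_1,\dots,x_r)$, preserving $L$ and $\sum Lx_i$. If the action on $L$ is faithful, then $L(x_1,\dots,x_r)^G$ is rational over $L^G$.*

Let $\ell/F$ be a finite Galois extension with group $\Delta$, and let $I$ be a $\Delta$-lattice. Given an extension of $\Delta$-modules
$$\xi:\quad 1\to\ell^\times\to\tilde I\to I\to0,$$
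let $\ell_\xi(I)$ be the rational function field over $\ell$ in lifts of a basis of $I$, with the action of $\Delta$ coming from $\tilde I$. We keep the letter $\xi$ for the restriction to a sublattice, and omit it when the extension splits.

Call a lattice $P$ *admissible* if it is a direct summand of a permutation lattice and $\ell(P)^\Delta$ is rational over $F$. Permutation lattices are admissible by Theorem 2.1. If $P$ is admissible, then $\operatorname{Ext}^1_{\mathbb Z\Delta}(P,\ell^\times)=0$ by Hilbert's Theorem 90. Thus $\ell_\xi(J\oplus P)^\Delta$ is the free compositum over $F$ of $\ell_\xi(J)^\Delta$ and $\ell(P)^\Delta$, and
$$\ell_\xi(J\oplus P)^\Delta\simeq\big(\ell_\xi(J)^\Delta\big)^{(\operatorname{rank}P)}.\tag{1}$$

**Theorem 2.2** (Lenstra [Le, Theorem 2.6]). *Let $\Delta=\langle\lambda\rangle$ be cyclic, and let $P$ be a finitely generated projective $\mathbb Z\Delta$-module. If $P/\Phi_e(\lambda)P$ is free over $\mathbb Z[\omega_e]$ for every divisor $e$ of $|\Delta|$, then $\ell(P)^\Delta$ is rational over $F$.*

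Here $\Phi_e$ is the cyclotomic polynomial. In particular, a projective ideal of finite index in $\mathbb Z\Delta$ is admissible if its image in each $\mathbb Z[\omega_e]$ is principal.

**Theorem 2.3** (see [Me, §2]). *Let $\operatorname{char}K=0$ and let $L$ be retract rational over $K$. If $\theta\in H^r(L,\mathbb Z/2)$ is unramified, i.e. has zero residue at every discrete valuation of $L$ trivial on $K$, then $\theta$ comes from $H^r(K,\mathbb Z/2)$.*

The cohomology of $K$ injects into that of $K(x_g:g\in G)$. Hence $K(G)$ is not retract rational if it has a nonzero unramified class that vanishes over $K(x_g:g\in G)$.

**Lemma 2.4.** *Let $J\subset I$ be $\Delta$-lattices, and let $P_1\subset P_2$ be admissible lattices of rank $r$. Suppose that $I/J\simeq P_2/P_1$ has finite order $q$ prime to $|\Delta|$. Then $(\ell_\xi(I)^\Delta)^{(r)}\simeq(\ell_\xi(J)^\Delta)^{(r)}$ over $F$, for every $\xi$.*

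*Proof.* Let $Z$ be the fibre product of $I$ and $P_2$ over $I/J$. There are exact sequences
$$0\to P_1\to Z\to I\to0,\qquad 0\to J\to Z\to P_2\to0.$$
Their classes are killed by $q$, since $q(I\oplus P_2)\subset Z$. They are also killed by $|\Delta|$, so both sequences split. Pull $\xi$ back to $Z$ and apply (1) to the two decompositions. ∎

**Lemma 2.5.** *Let $\operatorname{char}K\neq2$, let $E/K$ be cyclic of degree $d$ with norm $N$, and let $c\in K^\times$. Regard $E$ as an affine space over $K$, and define $K$-varieties*
$$X_c=\{(s,x,y)\in\mathbb G_m\times E\times E: N(x^2-sy^2)=c\},\qquad T_c=\{t\in E:N(t)=c\}.$$
*Then $X_c\times\mathbb A^{2d}$ is birational to $T_c\times\mathbb A^{3d+1}$.*

*Proof.* The variety $T_c$ is a torsor under a torus, and so is $X_c$ over $\mathbb G_m$. Hence both are geometrically integral. We work with points in a commutative $K$-algebra $R$. A generator $\lambda$ of $\operatorname{Gal}(E/K)$ acts on $E\otimes R$ with fixed ring $R$, and it acts entrywise on matrices.

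Let $Y$ be the scheme of pairs $A,\Theta\in GL_2(E\otimes R)$ such that
$$N(\det A)=c,\qquad \operatorname{tr}\Theta=0,\qquad \Theta_{21}\text{ is invertible},\qquad \Theta A=A\,\lambda(\Theta).$$
We describe $Y$ in two ways.

*Step 1.* The element $s=-\det\Theta$ is fixed by $\lambda$, so $s\in R^\times$, and $\Theta^2=s$. Define
$$P=\begin{pmatrix}1&\Theta_{11}\\0&\Theta_{21}\end{pmatrix},\qquad \Theta_s=\begin{pmatrix}0&s\\1&0\end{pmatrix},\qquad \beta=P^{-1}A\,\lambda(P).$$
Then $\Theta=P\Theta_sP^{-1}$. The condition $\Theta A=A\lambda(\Theta)$ says that $\beta$ commutes with $\Theta_s$, i.e. that $\beta=x+y\Theta_s$ with $x,y\in E\otimes R$. Also $N(\det A)=N(x^2-sy^2)$. Conversely, $(s,x,y)\in X_c$ and the second column of $P$ may be chosen freely, provided $P$ is invertible. So $Y$ is isomorphic to a dense open subset of $X_c\times\mathbb A^{2d}$.

*Step 2.* For any $A\in GL_2(E\otimes R)$, put
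$$\mathcal N(A)=A\,\lambda(A)\cdots\lambda^{d-1}(A),\qquad \mathcal N_0(A)=\mathcal N(A)-\tfrac12\operatorname{tr}\mathcal N(A).$$
We have $\mathcal N(A)A=A\lambda(\mathcal N(A))$. Hence $\operatorname{tr}\mathcal N(A)\in R$ and $\mathcal N_0(A)A=A\lambda(\mathcal N_0(A))$.

On $Y$ the matrices $\lambda^r(\beta)$ commute with each other. So $\mathcal N(\beta)$ is fixed by $\lambda$, and $\mathcal N(\beta)=u+v\Theta_s$ with $u,v\in R$. Since $\mathcal N(A)=P\mathcal N(\beta)P^{-1}$, we get
$$\mathcal N_0(A)=v\,\Theta.$$
The function $v$ on $Y$ is not zero. Indeed, over $\bar K$ we have $E\otimes\bar K=\bar K^d$, and $v=1$ at the point $s=-c$, $\beta=(\Theta_s,1,\dots,1)$.

The map $(A,\Theta)\mapsto(A,v)$ therefore identifies the dense open set $v\neq0$ of $Y$ with an open subset of $\{A:N(\det A)=c\}\times\mathbb G_m$. This is the subset where $\mathcal N_0(A)$ and its $(2,1)$-entry are invertible, and the inverse map is $\Theta=v^{-1}\mathcal N_0(A)$. Finally,
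$$\{A:N(\det A)=c\}\simeq T_c\times R_{E/K}SL_2,$$
and $R_{E/K}SL_2$ is rational of dimension $3d$. ∎

## §3. Proof of Theorem 1.6

In this section and the next, $G$ is a group in the table and $\operatorname{char}K\ne p$. Put
$$\zeta=\zeta_m,\qquad K'=K(\zeta),\qquad\Gamma=\operatorname{Gal}(K'/K),\qquad\Delta=\langle\Gamma,k\rangle\subset(\mathbb Z/m)^\times.$$
Let $E\subset K'$ be the fixed field of $\Gamma\cap\langle k\rangle$, so that $\operatorname{Gal}(E/K)=\Delta/\langle k\rangle$. Thus $E=K(\zeta+\zeta^{-1})$ if $k=-1$, and $E=K(\zeta^p)$ if $G=M(p^n)$. We will use the following hypothesis.

$(*)$ *If $G=Q(2^n)$, then $-1$ is a sum of two squares in $E$.*

Let $W$ be the regular representation of $G/\langle\sigma\rangle$ if $p$ is odd. If $p=2$, let $W=Kw$ with $\sigma w=w$ and $\tau w=-w$. The group $\Pi=\Gamma\times G/\langle\sigma\rangle$ acts faithfully on $K'(W)$. Let $\Pi_0$ be the kernel of the surjection $\Pi\to\Delta$, $(\gamma,\tau^r)\mapsto\gamma k^r$. Define
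$$\ell=K'(W)^{\Pi_0},\qquad F=\ell^\Delta=K(W)^G,\qquad I=\ker(\mathbb Z\Delta\to\mathbb Z/m),$$
where the last map sends the basis element $[a]$ to $a$.

**Lemma 3.1.** *Assume $(*)$. Then $K(G)$ is rational over $\ell_\xi(I)^\Delta$, where $\xi$ is induced by an extension $1\to E^\times\to\tilde I_0\to I\to0$.*

*Proof. Step 1.* We construct a $K[G]$-module $U$ with
$$U\otimes K'=\bigoplus_{a\in\Delta}K'u_a,\qquad\sigma u_a=\zeta^au_a.$$
If $\tau^p=1$, take $U=K[T]/\big(\prod_{a\in\Delta}(T-\zeta^a)\big)$. Let $\sigma$ act as multiplication by $T$, and $\tau^{-1}$ as the algebra automorphism $T\mapsto T^k$.

If $G=Q(2^n)$, consider the quaternion algebra $E[\sigma]\oplus E[\sigma]\tau$ given by
$$\sigma+\sigma^{-1}=\zeta+\zeta^{-1},\qquad\tau^2=-1,\qquad\tau^{-1}\sigma\tau=\sigma^{-1}.$$
The elements $\sigma^{m/4}$ and $\tau$ anticommute and have square $-1$. So this algebra is $(-1,-1)_E$, which is $M_2(E)$ by $(*)$. Take $U=E^2$, regarded as a vector space over $K$.

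In both cases $\gamma\in\Gamma$ sends $K'u_a$ to $K'u_{\gamma a}$, and $\tau$ sends it to $K'u_{ka}$. Hence $U$ is faithful and irreducible, and $U\oplus W$ embeds in the regular representation. By Theorem 2.1, $K(G)$ is rational over $K(U\oplus W)^G=K'(U\oplus W)^{\Gamma\times G}$.

*Step 2.* Let $\mathcal M$ be the group of $\sigma$-invariant Laurent monomials in the $u_a$ with coefficients in $K'^\times$. It generates $K'(U\oplus W)^{\langle\sigma\rangle}$ over $K'(W)$, and there is an exact sequence of $\Pi$-modules
$$1\to K'^\times\to\mathcal M\to I\to0.$$
The group $\Pi_0$ acts trivially on $I$, and it acts faithfully on $K'$ with fixed field $E$. By Hilbert's Theorem 90, $\tilde I_0=\mathcal M^{\Pi_0}$ is an extension of $I$ by $E^\times$. Lifting a basis of $I$ to $\tilde I_0$, we see that the fixed field of $\Pi_0$ in $K'(U\oplus W)^{\langle\sigma\rangle}$ is $\ell_\xi(I)$. ∎

**Theorem 3.2.** *Let $k\ne-1$. Suppose that $\Delta$ is cyclic of order $h$ and that $\mathbb Z[\omega_h]$ has an element of norm $\pm p$. Then $K(G)$ is rational over $K$.*

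*Proof.* By taking relative norms, we find an element of norm $\pm p$ in $\mathbb Z[\omega_e]$ for each $e\mid h$. The primes above $p$ are conjugate, so every ideal of $\mathbb Z[\omega_e]$ containing a power of $p$ is principal.

Let the integer $b>1$ represent a generator of $\Delta$, and put $\lambda=[b]$. Then $I=(m,\lambda-b)$. The class of $b^{h/p}$ generates $\langle k\rangle$, so $b^{h/p}=\pm1+um/p$ with $p\nmid u$. The sign is $+$ if $p$ is odd, and $m\ge8$ if $p=2$. Raising to the $p$-th power gives $b^h-1=mq$ with $p\nmid q$.

Since $\mathbb Z\Delta/(\lambda-b)=\mathbb Z/mq$, the ideal $I$ agrees with the free ideal $(\lambda-b)$ locally at $p$. It agrees with $\mathbb Z\Delta$ at all other primes. So $I$ is projective, and it is admissible by Theorem 2.2. By Lemma 3.1 and (1), $K(G)$ is rational over $F$.

If $p=2$, then $F=K(w^2)$. Let $p$ be odd, and put $\Gamma_1=\operatorname{Gal}(K(\zeta_p)/K)$. Diagonalizing $W$ over $K(\zeta_p)$ and using Theorem 2.1, we find that $F$ is rational over $K(\zeta_p)(I_1)^{\Gamma_1}$, where $I_1=\ker(\mathbb Z\Gamma_1\to\mathbb Z/p)$. The ideal $I_1$ is projective because its index is prime to $|\Gamma_1|$. As $|\Gamma_1|$ divides $h$, Theorem 2.2 shows that $F$ is rational over $K$. ∎

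*Proof of Theorem 1.6.* For odd $p$, the group $\Delta$ is cyclic of order $h=\operatorname{lcm}(p,|\Gamma|)$, and Theorem 3.2 applies. If $\zeta_p+\zeta_p^{-1}\in K$, then $h=p^r$ or $2p^r$ with $r\ge1$, and $1-\omega_{p^r}$ has norm $p$. ∎

## §4. Proof of Theorem 1.5

We keep the notation of Section 3 and take $p=2$.

**Theorem 4.1.** *Assume $(*)$. If $\Delta$ is not cyclic and $E/K$ is cyclic, then $K(G)$ is rational over $K$.*

*Proof.* A non-cyclic subgroup of $(\mathbb Z/m)^\times=\{\pm1\}\times\langle5\rangle$ contains $-1$. Hence $\Delta=\{\pm1\}\times C$, where $C$ is cyclic of order $d\geq2$, $4d\mid m$, and $C$ is generated by $b=1+m/d$. Note that $[E:K]=d$. Since $b\equiv1\pmod4$, we have $b^d-1=mq$ with $q$ odd.

Put $\iota=[-1]$ and $\lambda=[b]$, and define the ideal
$$J=(1+\iota,\ \lambda-b)\subset I.$$

*Step 1. We replace $I$ by $J$.* Let $B^\pm$ be the group $\mathbb Z/q$ on which $\lambda$ acts as $b$ and $\iota$ acts as $\pm1$. Since $\mathbb Z\Delta/J=\mathbb Z/mq$, we have $I/J\simeq B^-$.

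The ideal $\mathfrak q=(q,\lambda-b)$ of $\mathbb ZC$ has odd index $q$, so it is projective. For $e\mid d$, we have in $\mathbb Z[\omega_e]$
$$(q,\omega_e-b)\,(m,\omega_e-b)=(\omega_e-b).$$
The second factor is principal, because $e$ is a power of 2 and the unique prime above 2 is principal. Hence the first factor is principal too. By Theorem 2.2, the torus with character lattice $\mathfrak q$ attached to any cyclic extension with group $C$ is rational.

This gives two admissible $\Delta$-lattices. One is $\mathfrak q$ with $\iota$ acting trivially. The other is $\mathfrak q\mathbb Z\Delta=\mathbb Z\Delta\otimes_{\mathbb ZC}\mathfrak q$, whose torus is the Weil restriction from $\ell^C$ to $F$ of a rational torus. Let $\iota$ act trivially on $\mathbb ZC$ also. Since $q$ is odd,
$$(I\oplus\mathbb ZC)/(J\oplus\mathfrak q)\simeq B^-\oplus B^+\simeq\mathbb Z\Delta/\mathfrak q\mathbb Z\Delta.$$
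Lemma 2.4 and (1) give
$$\big(\ell_\xi(I)^\Delta\big)^{(3d)}\simeq\big(\ell_\xi(J)^\Delta\big)^{(3d)}.\tag{2}$$

*Step 2. A norm equation.* Define
$$z=1+\iota,\qquad\alpha=\lambda-b+\tfrac{b-1}2\,z.$$
These elements generate $J$, and $(1+\iota)\alpha=(\lambda-1)z$. Hence $J=\mathbb Z\Delta\,\alpha+\mathbb Zz$. The augmentations of $\alpha$ and $z$ are $0$ and $2$. So the sum is direct as a sum of abelian groups, and $\sum_{\delta\in\Delta}\delta\alpha=0$. As $J$ has rank $2d$, the elements $\delta\alpha$ $(\delta\ne1)$ and $z$ form a basis of $J$.

Lift $\alpha$ and $z$ to $\tilde\alpha,\tilde z\in\tilde I_0$. Then
$$c=\prod_{\delta\in\Delta}\delta(\tilde\alpha)\in(E^\times)^\Delta=K^\times.$$
Put $\Omega=\ell(\delta(\tilde\alpha):\delta\in\Delta)$. Then $\Omega^\Delta$ is the function field of the $F$-variety $N_{\ell/F}(y)=c$. Moreover $\ell_\xi(J)=\Omega(\tilde z)$, and $\delta(\tilde z)\in\Omega^\times\tilde z$ for all $\delta$. By Theorem 2.1,
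$$\ell_\xi(J)^\Delta\simeq(\Omega^\Delta)^{(1)}.\tag{3}$$

*Step 3. The extension $\ell/F$.* Since $\Delta/\langle k\rangle$ is cyclic and $\Delta$ is not, we may write $\Delta=\langle k\rangle\times C'$. We have $\ell^{\langle k\rangle}=E(w^2)$. The quadratic extension $\ell^{C'}/F$ corresponds to a character $\chi:\Pi\to\{\pm1\}$ with $\chi(\tau)=-1$.

Choose $a\in K'^\times$ with $\gamma(a)=\chi(\gamma)a$ for all $\gamma\in\Gamma$, and put $s=(aw)^2$. Then $F=K(s)$, $\ell^{C'}=K(\sqrt s)$ and $\ell=E(\sqrt s)$. Therefore $\Omega^\Delta$ is the function field over $K$ of the variety $X_c$ of Lemma 2.5.

*Step 4.* The field $\ell_\xi(I)^\Delta$ has transcendence degree $2d+1$ over $K$, while $K(G)$ has transcendence degree $2m\ge8d\ge(2d+1)+3d$. By Lemma 3.1, (2) and (3), $K(G)$ is rational over a subfield isomorphic to $K(X_c)^{(3d+1)}$. By Lemma 2.5, it is then rational over a subfield isomorphic to $K(T_c)$.

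The cyclic algebra $(E/K,c)$ splits over $K(T_c)$. Hence it splits over $K(x_g:g\in G)$, and so over $K$. Thus $c$ is a norm from $E$, and $T_c\simeq T_1$. By Hilbert's Theorem 90, $T_1\simeq R_{E/K}\mathbb G_m/\mathbb G_m$, which is open in $\mathbb P^{d-1}$. So $K(G)$ is rational over $K$. ∎

*Proof of Theorem 1.5.* Suppose first that $\Delta$ is cyclic. If $k=-1$, then $\Delta=\{\pm1\}$ because $-1$ is not a square modulo 4, and Theorem 1.2 applies. If $k\ne-1$, then Theorem 3.2 applies, because $h$ is a power of 2 and $1-\omega_h$ has norm 2. So $K(G)$ is rational. The conditions in (2) and (3) do hold in this situation. From now on, assume that $\Delta$ is not cyclic.

*Case 1. $G=D(2^{n-1})$ or $SD(2^{n-1})$.* Here $k\equiv3\pmod4$, so $(\mathbb Z/m)^\times/\langle k\rangle$ is cyclic. Hence $E/K$ is cyclic, and Theorem 4.1 applies.

*Case 2. $G=Q(2^n)$.* Again $E/K$ is cyclic, and $E=K(\zeta+\zeta^{-1})\ne K$. Apply Theorem 4.1 if $(*)$ holds, and Theorem 1.7 if it does not.

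*Case 3. $G=M(2^n)$.* Here $E=K(\zeta^2)$. If $E/K$ is cyclic, apply Theorem 4.1. Otherwise $\operatorname{char}K=0$ and Theorem 1.4 applies. For completeness we prove the case of it that we need.

Since $E/K$ is not cyclic, $\sqrt{-1}\notin K$, and $E$ contains $\sqrt u$ for some $u\in K^\times\setminus\pm K^{\times2}$. Let $L$ be the fixed field of $\langle\sigma^{m/2},\tau\rangle$ in $K(x_g:g\in G)$. It is cyclic of degree $m/2$ over $K(G)$. Let $K(G)(\sqrt f)$ be its quadratic subextension, and put $\theta=(u)\cup(f)$.

If $v(f)$ is odd for a discrete valuation $v$ trivial on $K$, then $L$ is totally ramified at $v$. The residue field then contains $\zeta_{m/2}$, and hence $\sqrt u$. So $\theta$ is unramified.

As a Brauer class, $\theta$ is the cyclic algebra $(L/K(G),u^{m/4})$. This is the image of $(u^{m/4},1)$ under
$$K^\times/K^{\times m/2}\times K^\times/K^{\times2}=\operatorname{Ext}(G^{ab},K^\times)\to H^2(G,K^\times)\to H^2(G,K(x_g:g\in G)^\times).$$
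The first map is injective by the universal coefficient theorem. The second is injective because $K(x_g:g\in G)^\times/K^\times$ is a permutation module. The only roots of unity of 2-power order in $K$ are $\pm1$, so $u^{m/4}\notin K^{\times m/2}$. Thus $\theta\neq0$. As $\theta$ vanishes over $K(x_g:g\in G)$, Theorem 2.3 finishes the proof. ∎

*Proof of Corollary 1.8.* We use three results of Saltman [Sa, Theorems 5.1, 2.1 and 3.5] over an infinite field $K$. A group $G$ has a generic Galois extension if $K(G)$ is rational. Cyclic groups of odd order have one. Finally, $A\rtimes G_0$ has one if $A$ is abelian, $|A|$ and $|G_0|$ are coprime, and both factors have one.

A dihedral group has the form $A\rtimes G_0$, where $A$ is cyclic of odd order and $G_0$ is $\mathbb Z/2$, $(\mathbb Z/2)^2$ or $D(2^{n-1})$. Now apply Theorem 1.5, or Theorem 1.2 in characteristic 2. Over an infinite field, generic extensions yield generic polynomials; see [DM]. ∎

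## §5. Proof of Theorem 1.7

Let $S=\langle\sigma,\tau\rangle=Q(2^n)$ be a Sylow 2-subgroup of $G$, and let $m=2^{n-1}$. Let $H=(-1,-1)_K$, with its usual generators $i,j$. By hypothesis $H_E=E\otimes_KH$ is a division algebra. In particular $\operatorname{char}K=0$, and $K'=K(\zeta)=E(\sqrt{-1})$ is quadratic over $E$. Therefore
$$\Gamma=\operatorname{Gal}(K'/K)=\{\pm1\}\times\langle b\rangle,\qquad b=1+m/d,\qquad d=[E:K]\ge2,\qquad4d\mid m.$$

Identify $K'$ with $E[i]\subset H_E$, and write $y\mapsto\bar y$ for its nontrivial $E$-automorphism. Then $\rho(\sigma)=\zeta$, $\rho(\tau)=j$ defines an embedding of $S$ in the group of elements of $H_E$ of reduced norm 1.

The element $b\in\Gamma$ fixes $i$ and restricts to a generator $\lambda$ of $\operatorname{Gal}(E/K)$. Letting $\lambda$ act on $H_E$ through $E$, we have $\lambda(\zeta)=\zeta^b$ and $\lambda(j)=j$. We will also use the elementary fact that
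$$\sum_{0\le r<e}b^{2r}=e\cdot(\text{odd})\quad\text{whenever $e$ is a power of 2.}\tag{4}$$

Let $R=K[x_g:g\in G]$, let $L$ be its fraction field, and put $F_1=L^S$. The group $G$ acts on $H_E\otimes_KL$ through $L$. Define
$$X=\sum_{h\in S}\rho(h)x_h,\qquad z=\operatorname{Nrd}X,\qquad f_0=N_{E/K}(z),\qquad f=\prod_{t\in G/S}t(f_0).$$
For $h\in S$ we have $h(X)=\rho(h)^{-1}X$. Hence $z\in E\otimes R^S$, $f_0\in R^S$ and $f\in R^G$, and all three are nonzero. Put
$$\theta=(-1)\cup(-1)\cup(f)\in H^3(K(G),\mathbb Z/2).$$

Since $z$ is a reduced norm over $EL$, the class $(-1)\cup(-1)\cup(z)$ vanishes there. By the projection formula, $\theta$ vanishes over $L$. By Theorem 2.3, it remains to show that $\theta$ is unramified and nonzero.

*Step 1. $z/\lambda(z)$ is a reduced norm from $H\otimes EF_1$.*

Write $X=X_0+X_1j$ with $X_0,X_1\in(K'\otimes L)^\times$. Then
$$\sigma:X_0\mapsto\zeta^{-1}X_0,\ X_1\mapsto\zeta^{-1}X_1,\qquad\tau:X_0\mapsto\bar X_1,\ X_1\mapsto-\bar X_0.$$
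So $w=X_0X_1/(\bar X_0\bar X_1)$ satisfies $w\bar w=1$, $\sigma(w)=\zeta^{-4}w$ and $\tau(w)=\bar w$. Consider
$$\Xi=\lambda(X)^{-1}\,w^{(b-1)/4}\,X.$$
It is fixed by $\sigma$, because $\zeta^b\zeta^{-(b-1)}\zeta^{-1}=1$. It is fixed by $\tau$, because $j\bar wj^{-1}=w$. Its reduced norm is $z/\lambda(z)$.

*Step 2. $\theta$ is unramified.*

Let $v$ be a discrete valuation of $K(G)$ trivial on $K$, with residue field $\kappa$. All valuations are normalized. The residue of $\theta$ is $v(f)[H_\kappa]$. So we may assume that $H_\kappa$ is a division algebra, and we must show that $v(f)$ is even.

We have $v(f)=\sum[\kappa(v'):\kappa]\,v'(f_0)$, summed over the extensions $v'$ of $v$ to $F_1$. It suffices to show that $v'(f_0)$ is even when $[\kappa(v'):\kappa]$ is odd. In that case $H_{\kappa(v')}$ is still a division algebra.

The extension $EF_1/F_1$ is cyclic of 2-power degree $d$ and is unramified at $v'$. If its residue degree exceeds 1, every norm has even value. Otherwise $v'$ has $d$ extensions $u\circ\lambda^r$, each with residue field $\kappa(v')$. The norm form of $H$ is anisotropic over this field, so nonzero reduced norms have even value at each extension. By Step 1, the $d$ integers $u(\lambda^rz)$ have the same parity. Their sum $v'(f_0)$ is even, because $d$ is even.

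To prove $\theta\ne0$, we use the theorem of Merkurjev and Suslin [MS, Theorem 12.2] that $[H]\cup(f)=0$ only if $f$ is a reduced norm. Steps 3–6 show that $f$ is not a reduced norm from $H\otimes K(G)$.

*Step 3. A characteristic class.*

Let $V^0\subset\operatorname{Spec}R$ be the open set on which $S$ acts freely. Its complement has codimension at least $|G|/2>2$. Put
$$B=V^0/S,\qquad B'=V^0_{K'}/\langle\sigma\rangle,$$
and let $\pi:B'\to B$ be the natural finite étale map.

By [To], $CH^2(B')=CH^2(B\mu_m)=(\mathbb Z/m)\,y^2$, where $y$ is the first Chern class of the character $\sigma\mapsto\zeta$. For a coherent sheaf $\mathcal G$ on $B'$, let $\nu(\mathcal G)\in\mathbb Z/4d$ be the coefficient of $y^2$ in $c_1(\mathcal G)^2-2c_2(\mathcal G)$, reduced modulo $4d$. The function $\nu$ is additive on exact sequences and has the following two properties.

(a) On the vector bundle attached to a representation in which $\sigma$ has eigenvalues $\zeta^{a_1},\dots,\zeta^{a_r}$, its value is $a_1^2+\dots+a_r^2$.

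(b) If $\mathcal G$ is supported in codimension $\ge2$, then $\nu(\mathcal G)$ depends only on the codimension 2 cycle of $\mathcal G$. Indeed $c_1(\mathcal G)=0$, and $-c_2(\mathcal G)$ is the class of this cycle [Fu, §15.3].

*Step 4. $\nu(\pi^*\mathcal F)=0$ for every coherent sheaf $\mathcal F$ on $B$.*

By localization and homotopy invariance in equivariant $K$-theory [Th], the Grothendieck group of coherent sheaves on $B$ is generated by the bundles attached to $K[S]$-modules. Let $U$ be such a module. The multiplicity of the eigenvalue $\zeta^a$ of $\sigma$ in $U\otimes K'$ depends only on the orbit $\Gamma a\subset\mathbb Z/m$. We show that each orbit contributes 0 to the sum in (a).

Suppose that $a$ is odd. By (4), the sum of the squares over the orbit is $2d$ modulo $4d$. The semilinear operator $u\otimes c\mapsto\tau u\otimes\bar c$ preserves the $\zeta^a$-eigenspace and has square $-1$ on it. So this eigenspace is a module over the division algebra $H_E=K'\oplus K'j$, and its dimension over $K'$ is even.

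Suppose that $a$ is even and $2a\not\equiv0\pmod m$. Let $e$ be the length of the orbit $\langle b\rangle a$. From $a(b^e-1)\equiv0\pmod m$ we get $d\mid ae$. Also $-a\notin\langle b\rangle a$, since $1+b^r\equiv2\pmod4$ for all $r$. By (4), the sum of the squares over $\Gamma a$ is a multiple of $2a^2e$, and hence of $4d$.

Finally, if $2a\equiv0\pmod m$, then $a^2\equiv0\pmod m$.

*Step 5. Sheaves with an action of $H$.*

By an *$H$-sheaf* we mean a coherent sheaf of right $H\otimes_K\mathcal O_B$-modules. Fix an idempotent $\varepsilon$ of rank one in $H\otimes_KK'\simeq M_2(K')$, and define
$$\mu(\mathcal M)=\nu\big((\pi^*\mathcal M)\varepsilon\big).$$
This is additive on exact sequences of $H$-sheaves. We claim that *for a torsion $H$-sheaf, $\mu$ depends only on the divisor (the codimension 1 cycle) of the underlying $\mathcal O_B$-module.*

First let $\mathcal M$ be supported in codimension $\ge2$. Every module over a quaternion algebra has even dimension over the centre. So the codimension 2 cycle of $\mathcal M$ has the form $2\sum n_r[Z_r]$. Put $\mathcal F=\bigoplus\mathcal O_{Z_r}^{\,n_r}$. Since $\pi^*\mathcal M$ is a direct sum of two copies of $(\pi^*\mathcal M)\varepsilon$, the sheaves $(\pi^*\mathcal M)\varepsilon$ and $\pi^*\mathcal F$ have the same cycle. By (b) and Step 4, $\mu(\mathcal M)=0$.

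Hence $\mu$ factors through the Grothendieck group of the category of torsion $H$-sheaves modulo those supported in codimension $\ge2$. This quotient category is the direct sum, over the prime divisors $D$ of $B$, of the categories of $H\otimes\mathcal O_{B,D}$-modules of finite length. Each summand has only one simple object, because $H\otimes K(D)$ is a simple algebra. So a class in the Grothendieck group is determined by its divisor. This proves the claim.

*Step 6. $f$ is not a reduced norm.*

Let $U_1$ and $U_\rho$ denote the right $H$-module $H_E$, with $S$ acting trivially and by left multiplication through $\rho$ respectively. Left multiplication by $X$ is an $S$-equivariant, $H$-linear map $R\otimes U_1\to R\otimes U_\rho$. Inducing to $G$ gives a map
$$R\otimes\operatorname{Ind}_S^GU_1\longrightarrow R\otimes\operatorname{Ind}_S^GU_\rho.$$
It is block diagonal with blocks $t(X)$, $t\in G/S$, so its determinant over $R$ is $f^2$. Restrict the action to $S$ and descend to $B$. We obtain an injective map of $H$-sheaves whose cokernel $\mathcal M$ has divisor $2\operatorname{div}(f)$.

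We compute $\mu(\mathcal M)$ by (a). The module $(U_1\otimes K')\varepsilon$ is trivial of dimension $2d$. The module $(U_\rho\otimes K')\varepsilon$ is the sum of the two-dimensional representations $\lambda^r\circ\rho$ for $0\le r<d$.

By Mackey's formula, each orbit of $\langle\sigma\rangle$ on $G/S$ contributes separately. Let the orbit of $tS$ have length $e$. Then $t^{-1}\sigma^et\in S$ has order $m/e$. Its eigenvalues in $\lambda^r\circ\rho$ are $\zeta^{\pm eub^r}$, with $u$ odd and independent of $r$. Inducing the character $\sigma^e\mapsto\zeta^{ea}$ to $\langle\sigma\rangle$ gives the eigenvalues $\zeta^{a+sm/e}$, $0\le s<e$. So, by (4), this orbit contributes
$$\sum_{r<d}\sum_{s<e}\Big[\big(ub^r+\tfrac{sm}e\big)^2+\big(-ub^r+\tfrac{sm}e\big)^2-2\big(\tfrac{sm}e\big)^2\Big]=2eu^2\sum_{r<d}b^{2r}\equiv2de\pmod{4d}.$$
Summing over the orbits, we find
$$\mu(\mathcal M)=2d\,[G:S]=2d\ne0\quad\text{in }\mathbb Z/4d.\tag{5}$$

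Now suppose that $f$ is a reduced norm from $H\otimes K(G)$. Clearing denominators, we may write $a^2f=\operatorname{Nrd}(Y)$ with $Y\in H\otimes R^G$ and $0\neq a\in R^G$. Let $\mathcal M_Y$ and $\mathcal M_a$ be the cokernels of left multiplication by $Y$ and by $a$ on $H\otimes\mathcal O_B$. Additivity gives $\mu(\mathcal M_Y)=\mu(\mathcal M_a)=0$.

The divisors of these two sheaves are $2\operatorname{div}(\operatorname{Nrd}Y)$ and $4\operatorname{div}(a)$. Thus $\mathcal M\oplus\mathcal M_a$ and $\mathcal M_Y$ have the same divisor. Step 5 gives $\mu(\mathcal M)=0$, contradicting (5).

Hence $\theta\ne0$. This proves Theorem 1.7, and with it Theorem 1.5. ∎
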